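\documentclass[10pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\theoremstyle{plain}
\newtheorem{thrm}{Theorem}
\newtheorem{lem}[thrm]{Lemma}
\theoremstyle{definition}
\newtheorem{ex}[thrm]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\rk}{\operatorname{rank}}

\title[Half-integral weight products on arbitrary lattices]{Half-integral weight Borcherds products on arbitrary even lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine all even lattices of signature $(l,2)$, $l\ge 1$, that carry a Borcherds product of half-integral weight whose input has integral Fourier coefficients. No splitting or isotropy hypothesis is made. The answer depends only on the Gram matrix modulo $8$. The lattices form three families, and they are also characterized by eight excluded forms of rank at most six.
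\end{abstract}

\maketitle

\section{Introduction}

Fix an even lattice $L$ of signature $(l,2)$, with inner product $\langle-,-\rangle$ and quadratic form $Q(x)=\langle x,x\rangle/2$. By an \emph{input} for $L$ we mean a weakly holomorphic modular form $F=\sum c(n,\gamma)q^n\fe_\gamma$ of weight $1-l/2$ for the dual Weil representation of $L$, with integral Fourier coefficients. Its \emph{Borcherds product} (\cite{Borcherds}, Theorem 13.3) is a meromorphic orthogonal modular form of weight $c(0,0)/2$. The product is holomorphic on the symmetric domain if $c(n,\gamma)\ge0$ for all $n<0$. For $l\ge3$, Hill \cite{Hill} showed that rational weights of orthogonal modular forms always lie in $\frac12\Z$. We ask when the weight of a product can be \emph{half-integral}, meaning that $c(0,0)$ is odd.

Wang and Williams \cite{WW} answered this for $L=2U\oplus K$, where $U$ is the even unimodular hyperbolic plane: such products exist exactly when all inner products in $K$ are divisible by $8$. Outside this class there are examples in small rank, such as the products of weight $1/2$ on $2U(2)\oplus A_1(2)$ and $U\oplus U(4)\oplus A_1$ in the classification of Opitz and Schwagenscheidt \cite{OS}. We are not aware of an earlier criterion for general lattices.

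Here we settle the question for every even lattice. We write $M(n)$ for $M$ with its inner product multiplied by $n$, and $A_1,A_2,D_4$ for the positive-definite root lattices. We say that $M$ \emph{represents $L$ modulo $N$} if there is a homomorphism $\iota:L\to M$, not necessarily injective, with $\langle\iota x,\iota y\rangle\equiv\langle x,y\rangle \pmod N$ for all $x,y\in L$.

\begin{thrm}\label{main}
For any even lattice $L$ of signature $(l,2)$ with $l\ge1$, the following are equivalent:
\begin{enumerate}
\item[(i)] $L$ admits a holomorphic Borcherds product of half-integral weight;
\item[(ii)] $L$ admits a meromorphic Borcherds product of half-integral weight;
\item[(iii)] $L$ represents none of the following lattices modulo $8$:
\begin{gather*}
3A_1,\quad 3A_1(-1),\quad A_2\oplus A_1(2),\quad U\oplus A_2(2),\quad U(2)\oplus A_2,\\
3U(2),\quad 2U(2)\oplus A_2(2),\quad U\oplus 3A_1(2);
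\end{gather*}
\item[(iv)] at least one of the following holds:
\begin{enumerate}
\item[(a)] $2U$ represents $L$ modulo $8$;
\item[(b)] $2U(2)$ represents $L$ modulo $4$;
\item[(c)] $Q\equiv x_1x_2+x_3^2-x_4^2\pmod 4$ for some linear forms $x_i:L\to\Z$.
\end{enumerate}
\end{enumerate}
\end{thrm}

The lattices of \cite{WW} and their sublattices belong to family (a), and from that paper we borrow the idea of multiplying by the Jacobi form $\phi_{0,4}$ and pulling back. For (b) and (c) we multiply matrix-valued forms instead. The eight excluded lattices are treated by congruences for holomorphic forms of weight $1+l/2$.

As in \cite{WW}, all Fourier coefficients of an input are required to be integers. Borcherds' theorem only needs this for $n\le0$, and we do not claim (ii) $\Rightarrow$ (iii) under that weaker requirement.

\section{Preliminaries}

Put $\mathbf e(x)=e^{2\pi ix}$ and $q=\mathbf e(\tau)$. For an even lattice $M$ with $D_M=M'/M$, the Weil representation of $\mathrm{Mp}_2(\Z)$ on $\C[D_M]$ is
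$$\rho_M(T)\fe_\gamma=\mathbf e(Q(\gamma))\fe_\gamma,\qquad \rho_M(S)\fe_\gamma=\frac{\mathbf e(-\mathrm{sig}(M)/8)}{\sqrt{|D_M|}}\sum_\delta\mathbf e(-\langle\gamma,\delta\rangle)\fe_\delta .$$
Its dual is $\rho_M^*=\rho_{M(-1)}$. Congruences between $q$-series are meant coefficientwise. A form $F=\sum F_\gamma\fe_\gamma$ is \emph{symmetric} if $F_{-\gamma}=F_\gamma$. In signature $(l,2)$ this is automatic for inputs, and for forms of weight $1+l/2$ for $\rho_M$. The $F_\gamma$ with $2\gamma=0$ are the \emph{$2$-torsion components} of $F$.

We write $L\prec M$ if $M$ represents $L$ modulo $8$, and $L\sim M$ if the bilinear forms on $L/8L$ and $M/8M$ are isometric. Both relations are transitive and can be tested over $\Z_2$.

\subsection*{Changing the lattice}
Let $N\subset M$ be a nondegenerate sublattice, not necessarily primitive, whose orthogonal complement $K$ is positive-definite. If $F$ has weight $k$ for $\rho_M^*$, then its theta contraction (see \cite{Ma})
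$$(F|_N)_\gamma=\sum_{\ell\in K',\ \gamma+\ell\in M'}F_{\gamma+\ell}\,q^{Q(\ell)}\qquad(\gamma\in N')$$
has weight $k+\rk(K)/2$ for $\rho_N^*$. If $F$ is symmetric and integral and $2\gamma\in N$, then $\ell$ and $-\ell$ contribute equally. Therefore
\begin{equation}\label{contract}
(F|_N)_\gamma\equiv\begin{cases}F_\gamma&\text{if }\gamma\in M',\\0&\text{otherwise}\end{cases}\pmod 2.
\end{equation}
In particular, if $F$ is the theta decomposition of an integral Jacobi form $\phi$ of weight $0$, then taking $N=0$ gives $F_0\equiv\phi(\tau,0)\pmod 2$.

Call an input \emph{special} if $F_0\equiv1\pmod 2$, and $F_\gamma\equiv0\pmod2$ whenever $2\gamma=0$ and $Q(\gamma)\in-\frac14+\Z$.

\begin{lem}\label{transfer}
Let $L\prec M$ be even lattices of signatures $(l,2)$ and $(m,2)$, with $l,m\ge1$ arbitrary. If $M$ has an input with $c(0,0)$ odd, then so does $L$. If $M$ has a special input, then so does $L$.
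\end{lem}

\begin{proof}
We use three operations, each of which preserves both properties.

First, the Jacobi form $\phi_{0,4}(\tau,z)=\vartheta(\tau,3z)/\vartheta(\tau,z)$ of \cite{GN}, where $\vartheta$ is the odd Jacobi theta function, has weight $0$, lattice index $A_1(4)$, integral coefficients, and value $3$ at $z=0$. The zero component of its theta decomposition is therefore $1$ modulo $2$. Both $2$-torsion elements of $D_{A_1(4)}$ are isotropic. Taking tensor products, we may thus replace $M$ by $\widetilde M=M\oplus nA_1(4)$ for any $n$.

Second, every symmetric bilinear form over $\Z_2$ is a sum of squares of linear forms, because $2xy=(x+y)^2-x^2-y^2$ and $-1$ is a sum of four squares. Applying this to $\frac18(\langle x,y\rangle-\langle\iota x,\iota y\rangle)$ gives an isometric embedding $j_2:L\otimes\Z_2\to\widetilde M\otimes\Z_2$ for large $n$. If $m+n\ge l+3$, the Hasse--Minkowski theorem gives an isometric embedding $j_0:L\otimes\Q\to\widetilde M\otimes\Q$. By Witt's theorem, $j_2=gj_0$ for some $g\in\mathrm{SO}(\widetilde M\otimes\Q_2)$. Approximating $g$ by a rational isometry (\cite{OM}, 101:7), we obtain an embedding $dL\subset\widetilde M$ with $d$ odd. Its complement is positive-definite. We contract to $dL$ and use \eqref{contract}.

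Third, an input $F$ for $dL$ gives an input for $L$ with components $\sum_{\delta\in(\gamma+L)/dL}F_\delta$. If $2\gamma\in L$, then $\delta\mapsto-\delta$ acts on the index set with the single fixed point $d\gamma$. So this sum is congruent to $F_{d\gamma}$ modulo $2$.
\end{proof}

\subsection*{Traces}
Let $(P,N)$ be $(2U(2),2)$ or $(U(4),4)$, and let $\beta\in D_P$ be isotropic with $2\beta=0$. Then $\fe_\beta$ is fixed by $\Gamma_0(N)=\langle-1,T,ST^NS^{-1}\rangle$. Suppose $\phi$ is modular on $\Gamma_0(N)$ for a representation of $\mathrm{Mp}_2(\Z)$, which we include in the slash operator. Then
$$\Tr(\fe_\beta\otimes\phi)=\sum_{g\in\Gamma_0(N)\backslash\mathrm{SL}_2(\Z)}\rho_P(g)^{-1}\fe_\beta\otimes\phi|g$$
is modular for the full group. The cosets are represented by $1$, by $ST^j$ for $0\le j<N$, and, if $N=4$, by $ST^2S^{-1}$. The cosets $ST^j$ together contribute
\begin{equation}\label{trace}
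\frac N4\sum_{\gamma\in D_P}\mathbf e(\langle\beta,\gamma\rangle)\,\fe_\gamma\otimes[\phi|S]_\gamma,
\end{equation}
where $[\,\cdot\,]_\gamma$ retains the Fourier terms on which $|T$ acts by $\mathbf e(Q(\gamma))$.

\subsection*{Modular forms for $U(4)$}
Let $E_k$ be the Eisenstein series with constant term $1$, and put
$$a=\sum_{n\in\Z}q^{n^2},\quad b=\sum_{n\in\Z}q^{(n+1/2)^2},\quad t=a^4,\quad r=b^4,\quad s=t-r,\quad f=t+r.$$
We use the classical identities $2\eta^6=abs$, $E_4=f^2+12tr$, $f=2E_2(2\tau)-E_2(\tau)$ and $s=a(\tau+\frac12)^4$. The vectors
$$\theta=(a,b),\qquad Z=E_2\theta-24q\tfrac{d}{dq}\theta=\big(a(t-5r),\,b(r-5t)\big)$$
are modular of weights $1/2$ and $5/2$ for $\rho_{A_1}$.

Let $\rho$ be the Weil representation of $(\Z/4\Z)^2$ with $Q(i,j)=ij/4$, so that $\rho\cong\rho_{U(4)}\cong\rho^*_{U(4)}$. We only need vectors that are invariant under $(i,j)\mapsto(j,i)$ and are even or odd under negation. We record their coordinates at $00,02,22,01,21,11,13$, in this order. Define the even vectors
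\begin{gather*}
[x,y,z]=(x,-x,x,0,0,y,z),\qquad \{x,y\}=(2x,0,-2x,-x,y,0,0),\\
I=(1,1,1,0,0,0,0),\qquad\varepsilon=(3,1,-1,2,0,0,0).
\end{gather*}
The vectors $I$ and $\varepsilon$ are $\rho$-invariant, being combinations of the characteristic functions of the three isotropic subgroups of order $4$. The definition of $\rho$ gives
$$\rho(S)[x,y,z]=\Big[\tfrac{y+z}2,\,x+\tfrac{z-y}2,\,x+\tfrac{y-z}2\Big],\qquad\rho(S)\{x,y\}=\Big\{\tfrac{y-x}2,\,\tfrac{3x+y}2\Big\}.$$
Since $\theta(-1/\tau)=\sqrt{\tau/2i}\,(a+b,a-b)$, the following are modular forms for $\rho$, of weight equal to the subscript:
\begin{align*}
\mu_2&=[s,\,-4a^3b,\,-4ab^3],&\mu_4&=[sf,\ 2a^3b(t+7r),\ 2ab^3(7t+r)],\\
\nu_2&=\{f,\,-6a^2b^2\},&\nu_4&=\{f^2-12tr,\ 12fa^2b^2\}.
\end{align*}
Finally, define symmetric bilinear maps $m$ and $h$ on $\C^2$ by
$$m(u,u)=\eta^{-6}[u_0u_1,\,u_1^2,\,-u_0^2],\qquad h(u,u)=(0,0,0,u_0^2,u_1^2,2u_0u_1,0),$$
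where the values of $h$ are \emph{odd} vectors. They are equivariant maps $\rho_{A_1}\otimes\rho_{A_1}\to\rho$ of weights $-3$ and $0$. For $m$ this follows from the formula above and $\eta^{-6}(-1/\tau)=-i\tau^{-3}\eta^{-6}(\tau)$. For $h$ it follows from $\rho(S)h(u,u)=-\frac i2h(u',u')$, where $u'=(u_0+u_1,u_0-u_1)$.

\section{Proof of Theorem \ref{main}}

The implication (i) $\Rightarrow$ (ii) is trivial.

\medskip
(ii) $\Rightarrow$ (iii): Let $B$ be an even lattice of signature $(n-2,2)$. An \emph{obstruction} for $B$ is a modular form $E$ of weight $n/2$ for $\rho_B$, with integral coefficients, such that $E_0\equiv1\pmod2$ and all other $2$-torsion components are even. If $F$ is an input for $B$, then $\sum_\gamma F_\gamma E_\gamma$ is weakly holomorphic of weight $2$ and level $1$, so its constant term vanishes. By symmetry this sum is congruent to $F_0$ modulo $2$. Hence an obstruction forces $c(0,0)$ to be even.

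By Lemma \ref{transfer}, it is enough to find, for each lattice $B_0$ in (iii), a lattice $B\sim B_0$ of signature $(n-2,2)$ that has an obstruction.

\medskip
Step 1. \emph{The five lattices of rank $n=3$ or $4$.} Let $\Lambda=D_4\oplus U(2)\oplus(n-3)U$, of signature $(n+2,n-2)$. Its discriminant form has order $16$ and contains five nonzero isotropic elements $\gamma_1,\dots,\gamma_5$. No two of them are orthogonal, and each of the ten anisotropic elements is orthogonal to exactly three of them. Hence
$$\varphi=\fe_0-\fe_{\gamma_1}-\dots-\fe_{\gamma_5}$$
is invariant under $\rho_\Lambda^*$. (This is one of the fundamental invariants of M\"uller and Scheithauer \cite{MS}.) We claim that there is a sublattice $N\subset\Lambda$ of signature $(2,n-2)$ with $N\sim B_0(-1)$ such that
\begin{equation}\label{aniso}
Q(v)\not\equiv0\pmod 4\quad\text{for all }v\in(N\cap2\Lambda')\setminus2N.
\end{equation}
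Given this, \eqref{contract} shows that $\varphi|_N$ is an obstruction for $B=N(-1)$.

We first find $N$ over $\Z_2$. There $D_4\cong A_2\oplus A_2(2)$ and $A_2(-1)\cong A_2$. In particular, our list of five lattices is stable under change of sign, up to $\sim$. The lattices $3A_1$, $3A_1(-1)$ and $A_2\oplus A_1(2)$ embed in $D_4\cong D_4(-1)$, and $U\oplus A_2(2)$ embeds in $U\oplus D_4$. In these four cases \eqref{aniso} holds because $Q(v)\not\equiv0\pmod4$ on all of $(N\cap 2N')\setminus2N$.

For $U(2)\oplus A_2$, take $A_2\subset D_4$ together with $e+e_1$ and $e+e_2$, where $e\in U$ is primitive isotropic and $e_1,e_2$ is the isotropic basis of $U(2)$. A vector $v$ as in \eqref{aniso} is then congruent to $(e+e_1)+(e+e_2)$ modulo $2N$, so $Q(v)\equiv2\pmod4$.

Now choose $v_1,\dots,v_n\in\Lambda$ congruent modulo $8$ to a basis of this $2$-adic lattice, and choose $w_1,\dots,w_n\in\Lambda$ spanning a space of signature $(2,n-2)$. For large $k$, the vectors $v_i+8kw_i$ span the required $N$.

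\medskip
Step 2. \emph{The lattices $3U(2)$ and $2U(2)\oplus A_2(2)$.} Take $B=2U(2)\oplus K$, where $K$ has a basis $u,v$ with Gram matrix $\left(\begin{smallmatrix}4&2\\2&8\end{smallmatrix}\right)$ or $\left(\begin{smallmatrix}4&2\\2&4\end{smallmatrix}\right)$, respectively. Put
$$\Theta=\sum_{\ell\in K'}q^{Q(\ell)}\fe_\ell,\qquad\Theta^{uv}=\sum_{\ell\in K'}\langle\ell,u\rangle\langle\ell,v\rangle q^{Q(\ell)}\fe_\ell.$$
As for any positive-definite even lattice, $\langle u,v\rangle E_2\Theta-12\Theta^{uv}$ is modular for $\rho_K$. Since $f|S=-\frac12f(\tau/2)$, the form
$$\phi=(E_2+2f)\Theta-6\Theta^{uv}$$
of weight $3$ on $\Gamma_0(2)$ satisfies
$$\phi|S=\big(E_2-f(\tau/2)\big)\Theta-6\Theta^{uv}\equiv2\Theta^{uv}\pmod 4.$$
The $2$-torsion components of $\Theta^{uv}$ and of $\Theta-\fe_0$ are even. By \eqref{trace}, $\Tr(\fe_0\otimes\phi)$ is an obstruction.

\medskip
Step 3. \emph{The lattice $U\oplus3A_1(2)$.} Take $B=U\oplus U(4)\oplus K$ with $K=A_1(2)$. Put
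$$\Theta^{(j)}=\sum_{n\in\Z}n^jq^{n^2/8}\fe_{n\bmod4},\qquad\Theta=\Theta^{(0)}=(\Theta_0,\Theta_1,\Theta_2,\Theta_1).$$
Let $J=\mathrm{diag}(1,0,-1,0)$, let $R$ be the shift $\fe_n\mapsto\fe_{n+1}$, and define $\phi=s(2\tau)J\Theta$. We have $\rho_K(S)^{-1}J\rho_K(S)=\frac12(R+R^{-1})$. Moreover $s(2\tau)|S=-\sigma$, where $\sigma=\frac1{16}r(\tau/8)=\sum_{n>0\text{ odd}}\sigma_1(n)q^{n/8}$. Therefore
$$\phi|S=-\sigma\cdot\Big(\Theta_1,\ \tfrac{\Theta_0+\Theta_2}2,\ \Theta_1,\ \tfrac{\Theta_0+\Theta_2}2\Big).$$
This is invariant under $T^4$, so $\phi$ is modular of weight $5/2$ on $\Gamma_0(4)$.

We examine $E'=\Tr(\fe_{22}\otimes\phi)$ coset by coset. The trivial coset contributes $\fe_{22}\otimes\fe_0$ modulo $2$.

The element $g=ST^2S^{-1}$ exchanges $t$ and $r$, and $\rho_K(g)=\frac{1+i}2+\frac{1-i}2R^2$. Since $s(2\tau)^2=ts$, we get $\phi|g=\pm b^2\sqrt s\,R^2J\Theta\equiv0\pmod4$. The entries of $\rho(g)$ lie in $\{0,\pm\frac12\}$, so this coset contributes $0$ modulo $2$.

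For the remaining cosets we use \eqref{trace} and $\sigma\equiv\Theta_1\pmod 2$. Components $0$ and $2$ of $\phi|S$ are congruent to $\Theta_1(2\tau)$ modulo $2$. The exponents of that series lie in $\frac14+\Z$, so the contribution to the $2$-torsion components of $E'$ is even. Components $1$ and $3$ of $\phi|S$ are congruent to $\frac12\Theta_1$ modulo $1$. Altogether,
\begin{equation}\label{half}
E'\equiv\tfrac12\Theta_1\sum_{Q(\gamma)=0}\fe_\gamma\otimes(\fe_1+\fe_3)\pmod1,
\end{equation}
and the $2$-torsion part of $E'$ is $\fe_{22}\otimes\fe_0$ modulo $2$.

Next consider the modular form
$$E''=\tfrac12\Big(h(\theta,\theta)\otimes\Theta^{(1)}+I\otimes\big(E_2\Theta-3\Theta^{(2)}\big)+\mu_2\otimes\Theta\Big)$$
of weight $5/2$. Here $h(\theta,\theta)\equiv(0,0,0,1,0,0,0)\pmod2$ and $\mu_2\equiv[1,0,0]\pmod4$. Components $0$ and $2$ of $\Theta^{(1)}$ vanish, and those of $\Theta^{(2)}$ are divisible by $4$. Components $1$ and $3$ of both are congruent to $\Theta_1$ modulo $2$. It follows that $E''$ also satisfies \eqref{half}, and that its $2$-torsion part is $(\fe_{00}+\fe_{22})\otimes\fe_0$ modulo $2$. Thus $E'+E''$ is an obstruction.

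\medskip
(iii) $\Rightarrow$ (iv): By the Jordan decomposition over $\Z_2$, we have $L\sim L_1\oplus L_2\oplus L_4\oplus L_8$, where
\begin{itemize}
\item $L_1$ is a sum of copies of $U$ and $A_2$;
\item $L_2$ is a sum of copies of $U(2)$ and $A_2(2)$ (\emph{even type}), or a nonempty sum of copies of $A_1$ and $A_1(-1)$ (\emph{odd type});
\item $L_4$ is a sum of copies of $U(4)$ (even type), or a nonempty sum of copies of $A_1(2)$ (odd type);
\item the inner product on $L_8$ vanishes modulo $8$.
\end{itemize}
We use the standard relations
\begin{gather*}
2U\sim2A_2,\qquad U\oplus A_1(\pm1)\sim A_2\oplus A_1(\pm1),\qquad U(4)\sim A_2(4),\\
A_1\oplus A_1(2)\sim A_1(-1)\oplus A_1(2),\qquad U(4)\oplus A_1(2)\sim3A_1(2),\\
A_1\oplus A_1(-1)\prec U,\qquad2A_1(2)\prec U(2)\prec U,\qquad A_1(2)\prec A_2(2).
\end{gather*}
Put $W=U\oplus A_1\oplus A_1(-1)$. Modulo $4$, the form $Q$ on $L_4$ is $0$ in the even case and twice the square of a linear form in the odd case. So (c) holds if $L_4$ has even type and $L_1\oplus L_2\prec W$. It also holds if $L_1\oplus L_2\oplus A_1(2)\prec W$. Furthermore, $U\oplus3A_1(2)\not\prec L$ gives
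\begin{equation}\label{kill}
U\oplus U(2)\prec L_1\oplus L_2\ \Longrightarrow\ L_4=0.
\end{equation}

Suppose $L_1=0$. If $L_2$ has even type, then $\rk L_2\le4$, as $3U(2)$ and $2U(2)\oplus A_2(2)$ are excluded. Then (b) holds, because $A_2(2)$ and $U(2)$ agree modulo $4$. If $L_2$ has odd type, then each of $A_1$ and $A_1(-1)$ occurs at most twice, so $L_2\prec W$. This gives (c) when $L_4$ has even type. When both have odd type, the signs in $L_2$ can be changed at will. Then $\rk L_2\le2$ and $L_2\oplus A_1(2)\prec W$, so (c) holds again.

Suppose $\rk L_1=2$. There are three cases.
\begin{itemize}
\item $L_2$ has odd type. We may take $L_1$ to be either $A_2$ or $U$. The first choice shows that $L_4$ has even type. The second shows that each of $A_1$ and $A_1(-1)$ occurs at most once in $L_2$. So (c) holds.
\item $L_2\ne0$ has even type. The lattices $U\oplus A_2(2)$, $A_2\oplus U(2)$ and $A_2\oplus A_2(2)$ are ruled out by (iii), and $2U(2)\sim2A_2(2)$. Hence $L_1\oplus L_2=U\oplus U(2)$, and (a) follows from \eqref{kill}.
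\item $L_2=0$. If $L_4$ has even type, then (c) holds because $L_1\prec W$. Otherwise (iii) forces $L_1=U$ and $\rk L_4\le2$, so (a) holds.
\end{itemize}

Finally suppose $\rk L_1\ge4$. We have $U\oplus A_2\not\prec L$, since $U(2)\oplus A_2$ is excluded. Therefore $L_1\sim2U\sim2A_2$, and $L_2$ has even type. Then $L_2=0$, since $A_2\oplus A_1(2)$ is excluded, and (a) follows from \eqref{kill}.

\medskip
(iv) $\Rightarrow$ (i): In Steps 1--3 we construct an input with $c(0,0)$ odd, and in Step 4 we make its product holomorphic. In case (a) the input is provided by Lemma \ref{transfer}, applied to the input $1$ for $2U$.

For the other cases we use the following observation. For any even lattice $Y$, the representation $\rho_Y\otimes\rho_Y^*$ is the conjugation action on $\mathrm{End}\,\C[D_Y]$. Let $\Phi=\sum_{\gamma\in D_K}\Phi_\gamma\fe_\gamma$ be a form of weight $k$ for $\rho_Y\otimes\rho_Y^*\otimes\rho_K^*$, so that each $\Phi_\gamma$ is a matrix. Then
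\begin{equation}\label{power}
\sum_{\gamma_1,\dots,\gamma_n}\Phi_{\gamma_1}\cdots\Phi_{\gamma_n}\,\fe_{(\gamma_1,\dots,\gamma_n)}
\end{equation}
has weight $nk$ for $\rho_Y\otimes\rho_Y^*\otimes(\rho_K^*)^{\otimes n}$. Its zero component is the $(0,0)$ entry of $\Phi_0^n$.

\medskip
Step 1. \emph{Case} (b). Let $\vartheta_2,\vartheta_3,\vartheta_4$ be the even Jacobi theta functions and put $\psi_i=\vartheta_i(\tau,2z)/\vartheta_i(\tau,0)$. These have weight $0$ and lattice index $K=A_1(2)$. The element $S$ exchanges $\psi_2$ and $\psi_4$ and fixes $\psi_3$, while $T$ exchanges $\psi_3$ and $\psi_4$ and fixes $\psi_2$. For $P=2U(2)$ we obtain the Jacobi form
$$\Tr(\fe_0\otimes2\psi_2)=2\psi_2\fe_0+\sum_{\gamma\in D_P}\frac{\psi_4+\mathbf e(Q(\gamma))\psi_3}2\,\fe_\gamma .$$
It is integral, because $2\psi_2$ and $\psi_4$ are integral and $\psi_3$ arises from $\psi_4$ by $q^{1/2}\mapsto-q^{1/2}$. At $z=0$ it equals $2\fe_0+\sum_{Q(\gamma)=0}\fe_\gamma$.

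Write $P=Y\oplus Y(-1)$ with $Y=U(2)$, and let $\Phi$ be the theta decomposition. Modulo $2$, the $(\gamma,\delta)$ entry of $\Phi_0$ is $1$ if $Q(\gamma)=Q(\delta)$ and $0$ otherwise. This matrix consists of two blocks of ones, of sizes $3$ and $1$, so it is idempotent modulo $2$. Hence \eqref{power} is an input with $c(0,0)$ odd for $2U(2)\oplus nA_1(2)$.

Every symmetric bilinear form modulo $2$ is a sum of squares of linear forms. So (b) implies $L\prec2U(2)\oplus nA_1(2)$ for some $n$, and Lemma \ref{transfer} applies.

\medskip
Step 2. \emph{A special input for $M=A_1\oplus A_1(-1)\oplus U(4)\oplus A_2$.} In this step, integrality and congruences refer to the ring $\mathcal R=\Z(\!(q^{1/12})\!)[\frac13]$. This is harmless, since we may multiply by a power of $3$ at the end. The vector $X=(Z-\theta)/12$ is integral, and
$$\theta\equiv(1,0),\quad X\equiv(0,b/2)\equiv(0,\eta^6)\pmod2,\qquad aX_1-bX_0=-\eta^6.$$
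Thus $\theta,X$ is a basis of $\mathcal R^2$, and $\theta,Z$ is a basis of $\C^2$ at every $\tau$. We can therefore define weakly holomorphic, symmetric, equivariant bilinear maps $\mathcal A,\mathcal B:\rho_{A_1}\otimes\rho_{A_1}\to\rho$ of weights $-3$ and $-1$ by
\begin{align*}
\mathcal A(\theta,\theta)&=m(\theta,\theta),&\mathcal B(\theta,\theta)&=m(\theta,Z)-6\varepsilon,\\
\mathcal A(\theta,Z)&=m(\theta,Z)+6\varepsilon,&\mathcal B(\theta,Z)&=m(Z,Z),\\
\mathcal A(Z,Z)&=m(Z,Z)+36\mu_2+24\nu_2,&\mathcal B(Z,Z)&=E_4\mathcal B(\theta,\theta)+24(\mu_4+\nu_4).
\end{align*}
Put $\mathcal C=(\mathcal B-\mathcal A)/12$. We claim that
\begin{equation}\label{claim}
\mathcal A\text{ and }\mathcal C\text{ are integral, and }\mathcal C\equiv h\pmod2.
\end{equation}

We check this on the basis $\theta,X$. The vectors $m(\theta,\theta)$ and $m(X,X)$ are integral, and
$$m(\theta,X)=\big[-\tfrac12+bX_0\eta^{-6},\ bX_1\eta^{-6},\ -aX_0\eta^{-6}\big]\equiv\big[-\tfrac12,0,0\big]\pmod 2.$$
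Hence, modulo $2$,
\begin{align*}
\mathcal A(\theta,X)&=m(\theta,X)+\varepsilon/2\equiv(1,1,1,1,0,0,0),\\
\mathcal C(\theta,\theta)&=m(\theta,X)-\varepsilon/2\equiv(0,0,0,1,0,0,0)\equiv h(\theta,\theta),\\
\mathcal C(\theta,X)&=m(X,X)\equiv[0,\eta^6,0]\equiv h(\theta,X).
\end{align*}
Also $\mathcal A(X,X)=m(X,X)+(3\mu_2+2\nu_2-\varepsilon)/12$ is integral, because
$$3\mu_2+2\nu_2\equiv(7,-3,-1,-2,0,0,0)\equiv\varepsilon\pmod4.$$
The remaining value is given by
\begin{equation}\label{last}
12^3\,\mathcal C(X,X)=[N_1,N_2,N_3]+(24\mu_4-36\mu_2)+24(\nu_4-\nu_2)+6(1-E_4)\varepsilon,
\end{equation}
where $[N_1,N_2,N_3]=(E_4+3)m(\theta,Z)-3m(Z,Z)-m(\theta,\theta)$. Write $\alpha=t-5r$ and $\beta=r-5t$. Then $\alpha+\beta=-4f$, $\alpha\beta=36tr-5f^2$, $E_4-\alpha^2=24rs$ and $E_4-\beta^2=-24ts$. These give
\begin{align*}
N_1&=\tfrac2s\big(-2f^3+15f^2-6f-1-(24f+108)tr\big),\\
N_2&=\tfrac{2b}{as}\big((\beta-1)^3-24ts\beta\big),\qquad N_3=-\tfrac{2a}{bs}\big((\alpha-1)^3+24rs\alpha\big).
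\end{align*}
Write $f=1+8w$. We have $t\equiv\alpha\equiv1$ and $\beta\equiv3\pmod 8$, $r\equiv0\pmod{16}$, $s\equiv1+8w\pmod{32}$ and $E_4\equiv1+16w\pmod{64}$. The series $a$, $s$ and $b/2$ are units. Modulo $128$, the four terms on the right of \eqref{last} are therefore
$$[12-64w,0,0],\qquad[-12+96w,0,0],\qquad\{64w,16b^2\},\qquad32w\varepsilon.$$
Their sum is $(0,0,0,0,16b^2,0,0)$ modulo $128$. So
$$\mathcal C(X,X)\equiv(0,0,0,0,b^2/4,0,0)\equiv h(X,X)\pmod2,$$
and \eqref{claim} is proved.

Now let $(c_0,c_1,c_1)$ be the theta series of $A_2$ and put $d_i=E_2c_i-12q\frac d{dq}c_i$. Then $c_0\equiv1\pmod2$ and $d_0\equiv c_0\pmod8$. Moreover $c_0d_1-c_1d_0=-12\eta^8$, since the left side has the weight and character of $\eta^8$ and begins with $-12q^{1/3}$. It follows that $(c_1-d_1)/(4\eta^8)\equiv1\pmod2$. The odd part of $\rho_{A_2}$ and the determinant of its even part both equal the character of $\eta^8$. Hence
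$$\omega_1=\eta^{-8}(0,1,-1),\quad\omega_2=\eta^{-8}(-2c_1,c_0,c_0),\quad\omega_3=\eta^{-8}(-2d_1,d_0,d_0)$$
have weights $-4,-3,-1$ for $\rho^*_{A_2}$. (They correspond to the basic weak Jacobi forms of index $A_2$.) We have $\omega_1\equiv\omega_2\pmod2$, and $(\omega_3-\omega_2)/8$ is integral with zero component $1$ modulo $2$.

Consider the equivariant bilinear map of weight $-4$
\begin{align*}
G&=\tfrac18(\mathcal A\otimes\omega_3-\mathcal B\otimes\omega_2)+\tfrac12h\otimes\omega_1\\
&=\mathcal A\otimes\tfrac{\omega_3-\omega_2}8+\tfrac12(h\otimes\omega_1-3\,\mathcal C\otimes\omega_2).
\end{align*}
It is integral by \eqref{claim}. Its component at $0\in D_{A_2}$ is congruent to $\mathcal A+c_1\eta^{-8}h$ modulo $2$, and $h$ has no $2$-torsion components. So the $2$-torsion components of $G$ and $\mathcal A$ agree modulo $2$.

Since $\det\rho_{A_1}$ is the character of $\eta^6$, the functions
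$$F_{i,0}=\eta^6G(\fe_i,\fe_1),\qquad F_{i,1}=-\eta^6G(\fe_i,\fe_0)\qquad(i=0,1)$$
are the components, along $D_{A_1}\oplus D_{A_1(-1)}$, of an integral form $F$ of weight $-1$ for $\rho_M^*$. Recall that $\fe_0\equiv\theta$ and $\eta^6\fe_1\equiv X$ modulo $2$. On $2$-torsion components we therefore have
$$F_{0,0}\equiv\mathcal A(\theta,X)\equiv1,\qquad F_{0,1}\equiv\eta^6m(\theta,\theta)\equiv0\pmod 2.$$
The $2$-torsion elements of $D_M$ with $Q=-\frac14$ are exactly those belonging to $F_{0,1}$. Thus $F$ is special.

\medskip
Step 3. \emph{Case} (c). With $W=U\oplus A_1\oplus A_1(-1)$ as before, we have $W\oplus A_2(4)\sim M$. By Step 2 and Lemma \ref{transfer}, $W\oplus A_2(4)$ has a special input $\Phi$. We regard it as matrix-valued, with $Y=A_1$ and $K=A_2(4)$. Since $\Phi$ is special, the $2\times2$ matrix $\Phi_0$ is triangular modulo $2$, with $(0,0)$ entry $1$. Hence \eqref{power} is an input with $c(0,0)$ odd for $W\oplus nA_2(4)$.

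If (c) holds, then $\frac14(Q-x_1x_2-x_3^2+x_4^2)$ is a sum of products of two integral linear forms. So $L\prec W\oplus nU(4)\sim W\oplus nA_2(4)$ for some $n$, and Lemma \ref{transfer} applies once more.

\medskip
Step 4. \emph{Holomorphy.} Let $F$ be an input for $L$ with $c(0,0)$ odd. We remove its poles directly; compare Theorem 1.3 of \cite{Bruinier}. By \cite{Nikulin}, Corollary 1.10.2, for large $k$ there is a positive-definite even lattice $K$ of rank $24k+2-l$ with $D_K\cong D_{L(-1)}$. Let $\Theta_K$ be its vector-valued theta series. Then $\eta^{-24k}\Theta_K$ is an input for $L$ with nonnegative coefficients, and none of its components vanishes. For $n\ge1$, the power $j^n$ of the modular invariant has positive coefficients at all integral exponents $\ge-n$. Choosing first $n$ and then $N$ large, the input
$$F+2Nj^n\eta^{-24k}\Theta_K$$
has nonnegative principal part, and its coefficient $c(0,0)$ is still odd. \qed

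\section{Examples}

The following consequences can be read off from the case analysis in the proof of (iii) $\Rightarrow$ (iv).

\begin{ex}
Let $K$ be even and positive-definite, and suppose $4\nmid N$. Then $U\oplus U(N)\oplus K$ has products of half-integral weight if and only if all inner products in $K$ are divisible by $8$. The case $N=1$ is the theorem of \cite{WW}. In contrast, $2U(2)\oplus K$ has such products if and only if all inner products in $K$ are divisible by $4$.
\end{ex}

\begin{ex}
If $M$ is even unimodular of signature $(l,2)$ with $l\ge10$, then $M(N)$ has products of half-integral weight if and only if $4\mid N$. If $M$ is an integral lattice of signature $(l-1,1)$, then $U\oplus M(4)$ has such products if and only if $M$ is even or its Gram matrix has rank at most $2$ modulo $2$.
\end{ex}

\begin{ex}
Let $\mathcal O$ be the ring of integers of a real quadratic field of discriminant $d$, equipped with the norm form. The products on $U\oplus\mathcal O$ are Hilbert modular forms, and half-integral weights occur among them if and only if $d\equiv1\pmod8$. Indeed, in that case $\mathcal O\sim U$. In the remaining cases $\mathcal O$ is equivalent modulo $8$ to $A_2$, $2A_1$ or $A_1\oplus A_1(2)$.
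\end{ex}

\begin{thebibliography}{99}

\bibitem{Borcherds} R. Borcherds, \emph{Automorphic forms with singularities on Grassmannians}, Invent. Math. \textbf{132} (1998), 491--562.

\bibitem{Bruinier} J. H. Bruinier, \emph{Borcherds products with prescribed divisor}, arXiv:1607.08713.

\bibitem{GN} V. Gritsenko and V. Nikulin, \emph{Automorphic forms and Lorentzian Kac--Moody algebras II}, Internat. J. Math. \textbf{9} (1998), 201--275.

\bibitem{Hill} R. Hill, \emph{Weights of modular forms on $\mathrm{SO}^+(2,l)$ and congruences between Eisenstein series and cusp forms of half-integral weight on $\mathrm{SL}_2$}, arXiv:0707.2365.

\bibitem{Ma} S. Ma, \emph{Quasi-pullback of Borcherds products}, arXiv:1801.08333.

\bibitem{MS} M. K.-H. M\"uller and N. R. Scheithauer, \emph{The invariants of the Weil representation of $\mathrm{SL}_2(\mathbb Z)$}, arXiv:2208.01921.

\bibitem{Nikulin} V. Nikulin, \emph{Integral symmetric bilinear forms and some of their applications}, Math. USSR Izv. \textbf{14} (1980), 103--167.

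\bibitem{OM} O. T. O'Meara, \emph{Introduction to quadratic forms}, Springer, 1963.

\bibitem{OS} S. Opitz and M. Schwagenscheidt, \emph{Holomorphic Borcherds products of singular weight for simple lattices of arbitrary level}, arXiv:1810.06290.

\bibitem{WW} H. Wang and B. Williams, \emph{Borcherds products of half-integral weight}, arXiv:2007.00055.

\end{thebibliography}

\end{document}
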